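\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\large THE DISORDER DEVIATION FOR AN ARBITRARY RANDOM FORCE\\
AND OPTIMAL BOUNDS ON THE SPACE-TIME SIZE OF THE EMITTER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5mm

\begin{center}
\begin{minipage}{135mm}
\centerline{\bf Abstract}

The least emitter size compatible with the momentum correlations of identical
particles is found without assuming a source shape or Gaussian statistics of
the random force. Let the correlations be those of a chaotic source with
interferometric radius $r_H$. For a c-number force, the data up to an odd
order $n$ give the optimal bound $r^2\geq r_H^2(n-1)/(2n+2)$. The data of all
orders give $r\geq r_H/\sqrt2$, which is attained, and the minimum is also
evaluated for any degree of coherence. For an operator force, the least size
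of a Bose or Fermi emitter is given by a Fisher information. We bound it from
both sides through the two-particle ratio and the occupation number.
\end{minipage}
\end{center}

\vskip 10mm

\section{Introduction}

Heavy-ion collisions create a short-lived volume of deconfined matter. Most of
what is known about its extension in space and time comes from momentum
correlations of identical particles, the Hanbury Brown--Twiss (HBT) effect
[1--3]. A detector records only momenta, so one has to ask how much of the
extracted size follows from the data and how much from the assumed statistics
of the emission.

Kozlov [4] described the emitted quanta by a Langevin equation whose random
force may be a c-number function or an operator. He computed the departure of
the two-particle ratio from unity, the thermal ratio of the disorder deviation
(TRDD), for a Gaussian profile and factorized four-point averages. By
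restricting the range of this function he obtained formal bounds on the
dimensionless size $q^2$. The Bose bound is
$$q^2\geq\ln\frac{\tilde\lambda}{[\sqrt{(\alpha+1)^2+\alpha^2}-\alpha]^2}\ ,$$
where $\alpha$ is the ratio of the coherent to the chaotic intensity. For an
intercept $\tilde\lambda\leq1$ its right-hand side is not positive, and no size
is excluded.

Much stronger statements are known within the same statistical hypothesis.
Partial coherence can be separated by three-particle correlations [5,6], and
imaging dispenses with a prescribed profile [7]. Bialas and Zalewski [8]
identified the phase transformations which leave all momentum distributions
unchanged. Zalewski [9] showed that the even cumulants of each homogeneity
region, and hence its radii, are nevertheless measurable. This is the result
closest to our problem. It presupposes that the many-particle distributions
are permanents of the \emph{true} one-particle density matrix. That
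Bose--Einstein peaks may reflect correlated fluctuations, with no direct
geometrical meaning, was argued on models in [10].

In this paper we remove the statistical hypothesis and determine the least
size over all sources which reproduce the data. We treat both kinds of force
admitted in [4]:\\
1. a c-number force with an arbitrary probability law;\\
2. an operator force, with an arbitrary Bose or Fermi state of the emitted
particles.\\
The hypothesis turns out not to be verifiable by momentum correlations of any
order. Yet a definite part of the HBT radius survives without it. This part is
given by (\ref{rC}) and (\ref{odd}) in the first case and by (\ref{rO}),
(\ref{bose}) and (\ref{fermi}) in the second. To our knowledge these optimal
bounds have not been obtained before.

Several tools are borrowed. The statistics of the envelope of Gaussian noise,
including the variance of its derivative, go back to Rice [11]. That taking the
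modulus of a wave function reduces its gradient norm to a Fisher information is
familiar for the kinetic energy [12]. We also use standard properties of the
quantum fidelity [13], of boson and fermion point processes [14], and of the
Gauss--Radau quadrature [15]. As in [4,9], final-state interactions are
neglected.

\section{Evolution equation. Distribution functions and the size.}

Consider one species of particles with fixed spin and internal quantum numbers.
The letters $k,k',p$ denote three-momenta. The evolution equation of [4],
$$i\,\partial_tb(k,t)+\int K(k,t-\tau)\,b(k,\tau)\,d\tau=F(k,t)+F_0\ ,$$
contains a random force $F$ and a stationary force $F_0$. For a given kernel
$K$ it is linear, so the outgoing annihilation operator $b(k)$ inherits its
statistics from $F$. Leaving these statistics free, we define two classes of
sources.

\emph{Class C} (c-number force, bosons). The outgoing state is a mixture of
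coherent states [1]. In normally ordered averages $b(k)$ is replaced by a random
function $J(k)$ with an arbitrary law.

\emph{Class O} (operator force). The outgoing state is an arbitrary density
matrix in the Bose or Fermi Fock space.

The one-particle correlation function and the spectrum are
$$G(k,k')=\langle b^+(k)\,b(k')\rangle=\sqrt{W(k)W(k')}\;\gamma(k,k')\ ,\qquad
W(k)=G(k,k)\ .$$
The observables are $W$ and the ratios
$$R_n(k_1,\dots,k_n)=\frac{\langle b^+(k_1)\cdots b^+(k_n)\,b(k_n)\cdots
b(k_1)\rangle}{W(k_1)\cdots W(k_n)}\ .$$
The TRDD-function is $D=R_2-1$. We assume that $W>0$, that
$\bar N=\int W\,d^3k$ is finite, and that $G$ and the ratios which are used are
continuous.

Fix a unit vector $e$, and put $k'=k+he$ and $\partial=e\cdot\nabla_k$. The size
along $e$ of the region which emits the momentum $k$ is
\begin{equation}\label{size}
r^2(k,e)=\liminf_{h\to0}\frac{1-|\gamma(k,k')|^2}{h^2}
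=\liminf_{h\to0}\frac{2\,(1-|\gamma(k,k')|)}{h^2}\ .
\end{equation}
For a smooth emission function this is the usual space-time variance of
$e\cdot(x-vt)$, with $v$ the particle velocity [2]. It also has an exact
meaning. Purify the state to a vector $\Psi$ and write
$b(k)\Psi=\sqrt W\,\Phi_k$, where $\|\Phi_k\|=1$. Then $r$ is the norm of the
part of $\partial\Phi_k$ orthogonal to $\Phi_k$, and
$\bar x=(\Phi_k,i\partial\Phi_k)$ is real. The position along $e$ at time $t$ is
$i\partial+t\,e\cdot v$, and for real $c$
$$\|(i\partial+t\,e\cdot v-c)\,b(k)\Psi\|^2=(\partial\sqrt W)^2+Wr^2
+W(\bar x+t\,e\cdot v-c)^2\ .$$
Hence the variance of the whole particle cloud obeys, at every time,
\begin{equation}\label{total}
\bar N\,{\rm Var}_t(e\cdot x)\geq\int d^3k\,\big[(\partial\sqrt W)^2+Wr^2\big]\ .
\end{equation}
Equality holds at $t=0$ if $G$ is real.

We now describe the \emph{thermal data}. For bosons they are the $W$ and $R_n$ of
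the reference source
\begin{equation}\label{ref}
J_0=\sqrt W\,w\ ,\qquad w(k)=\cos\chi(k)+\sin\chi(k)\,z(k)\ ,\qquad
\alpha=\cot^2\chi\ .
\end{equation}
Here $0<\chi\leq\pi/2$, and $z$ is a centred circular Gaussian field with
$\langle z^*(k)z(k')\rangle=g(k,k')$ and $g(k,k)=1$. The functions $\chi$ and $g$
are smooth and otherwise arbitrary. The phase of the coherent part has been
removed, which affects neither $R_n$ nor $|\gamma|$. One finds
$$D(k,k')=\frac{|g|^2+2\sqrt{\alpha\alpha'}\,{\rm Re}\,g}{(1+\alpha)(1+\alpha')}\ .$$
The Bose TRDD-function of [4] with $\tilde\lambda=1$ is the special case
\begin{equation}\label{gauss}
g=e^{-q^2/2},\quad q=|y(k)-y(k')|,\quad
y(k)=(r_0\epsilon_k,\,r_tk_x,\,r_tk_y,\,r_zk_z)\ ,
\end{equation}
where $\epsilon_k$ is the energy and $r_0,r_t,r_z$ are the time-like, transverse
and longitudinal radii. The data are called \emph{chaotic} if $\alpha\equiv0$.
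For fermions the chaotic data are those of a quasi-free reference state with
$\gamma=g$, so that $R_n=\det[g(k_i,k_j)]$ and $D=-|g|^2$.

The size (\ref{size}) of the reference source is denoted by $r_H$. This is the
radius which the conventional analysis reports. It is fixed by $D$, because the
reference source has
$$|\gamma|^2=D(k,k')+\sqrt{[1-D(k,k)][1-D(k',k')]}$$
for bosons and $|\gamma|^2=-D$ for fermions. Our problem is to find the least $r$
among \emph{all} sources with the same data.

\section{TRDD and the least size. The c-number force.}

Put $I=|J(k)|^2/W(k)$ and $I'=|J(k')|^2/W(k')$. The ratios $R_n$ are the moments
of the normalized intensity. Clearly $|\gamma|\leq\langle\sqrt{II'}\rangle$. With
$\Delta=I'-I$ and $S=(I+I')/2$ this gives
\begin{equation}\label{basic}
2(1-|\gamma|)\geq\big\langle(\sqrt{I'}-\sqrt I)^2\big\rangle
\geq\Big\langle\frac{\Delta^2}{4S}\Big\rangle\ ,
\end{equation}
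where $\Delta^2/S$ is taken as zero at $S=0$. The first inequality becomes an
equality when $J$ is replaced by $|J|$, and this replacement changes none of the
data.

By the Cauchy--Schwarz inequality,
$\langle\Delta^2/S\rangle\geq\langle\Delta^2\rangle^2/\langle\Delta^2S\rangle$.
Every source of class C, thermal or not, therefore obeys
\begin{equation}\label{three}
1-|\gamma(k,k')|\geq
\frac{[D(k,k)+D(k',k')-2D(k,k')]^2}
{4\,[R_3(kkk)+R_3(k'k'k')-R_3(kkk')-R_3(kk'k')]}
\end{equation}
whenever the denominator is not zero. This holds at finite relative momentum and
needs no smoothness.

\medskip
\emph{Data of all orders.} Let a source of class C reproduce the thermal data for
every $n$. The pair $(|w(k)|^2,|w(k')|^2)$ has a finite exponential moment, so its
law is determined by its moments. Thus $(I,I')$ has the same law. By
(\ref{basic}), the source $J=|J_0|$ has the largest possible $|\gamma(k,k')|$ for
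all pairs of momenta at once. It remains to compute its size.

Write $w=|w|e^{i\theta}$. The field $w$ is differentiable in mean square, and
$w(k)\neq0$ almost surely. Since $\big||w+h\,\partial w|-|w|\big|\leq|h\,\partial w|$,
dominated convergence shows that $|w|$ has the mean-square derivative
${\rm Re}(e^{-i\theta}\partial w)$. The least size $r_C$ is thus given by
\begin{equation}\label{env}
r_C^2=\big\langle[{\rm Re}(e^{-i\theta}\partial w)]^2\big\rangle\ .
\end{equation}
As $\langle|z|^2\rangle\equiv1$, Gaussian regression at the momentum $k$ gives
\begin{equation}\label{reg}
\partial z=i\xi z+\ell\eta\ ,
\end{equation}
where $\xi$ is real, $\ell\geq0$, and $\eta$ is a standard complex Gaussian
variable independent of $z(k)$. Define
$$A_1=\ell^2\sin^2\chi\ ,\qquad A_2=(\partial\chi)^2\ ,\qquad
A_3=\xi^2\sin^2\chi\cos^2\chi\ .$$
These terms describe the extension of the chaotic part, the variation of the
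coherent fraction, and the displacement between the two parts. From (\ref{ref})
and (\ref{reg}),
$$r_H^2=\langle|\partial w|^2\rangle-|\langle w^*\partial w\rangle|^2=A_1+A_2+A_3\ ,$$
$${\rm Re}(e^{-i\theta}\partial w)=\ell\sin\chi\,{\rm Re}(e^{-i\theta}\eta)
+\partial\chi\,\frac{|w|\cos\chi-\cos\theta}{\sin\chi}-\xi\cos\chi\sin\theta\ .$$
The three terms in the last line are orthogonal, by the independence of $\eta$
and the symmetry $\theta\to-\theta$. The first has mean square $A_1/2$. For the
second, $\langle|w|^2\rangle=1$ and $\langle|w|\cos\theta\rangle=\cos\chi$ give
$$\big\langle(|w|\cos\chi-\cos\theta)^2\big\rangle=\sin^2\chi-\langle\sin^2\theta\rangle\ .$$
The remaining average follows from a Gaussian integral:
\begin{align*}
\langle e^{2i\theta}\rangle
&=\int_0^\infty ds\,\big\langle(\sqrt\alpha+z)^2e^{-s|\sqrt\alpha+z|^2}\big\rangle\\
&=\int_0^\infty ds\,\frac{\alpha\,e^{-\alpha s/(1+s)}}{(1+s)^3}
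=1-\frac{1-e^{-\alpha}}{\alpha}\ .
\end{align*}
Hence $\langle\sin^2\theta\rangle=\sigma\sin^2\chi$, where
$$\sigma=\frac{(1+\alpha)(1-e^{-\alpha})}{2\alpha}
=\frac12+\frac1{2\alpha}\int_0^\alpha xe^{-x}dx\ ,$$
and $\sigma=1/2$ at $\alpha=0$. We arrive at the first result. \emph{Every source
of class C with the thermal data of all orders satisfies}
\begin{equation}\label{rC}
r^2\geq r_C^2=\tfrac12A_1+(1-\sigma)A_2+\sigma A_3\ .
\end{equation}
\emph{The source $|J_0|$ attains equality for all momenta and directions
simultaneously.}

Since $0\leq xe^{-x}<0.37$, we have $1/2\leq\sigma<0.69$. Thus
$$0.31\,r_H^2\leq r_C^2\leq0.69\,r_H^2$$
for any shape and any coherent admixture. If $\alpha\equiv0$, or if $\alpha$ is
constant and $g$ is real, then $r_C=r_H/\sqrt2$ exactly. For the model
(\ref{gauss}), the optimal replacement of the formal Bose bound of [4] is
$$r^2\geq\frac{r_0^2(e\cdot v)^2+r_z^2e_z^2+r_t^2(e_x^2+e_y^2)}{2(1+\alpha)}
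+\frac{(1-\sigma)(\partial\sqrt\alpha)^2}{(1+\alpha)^2}\ .$$
The function $G$ of the source $|J_0|$ is real. Therefore (\ref{total}) with
$r=r_C$ also gives the exact least variance of the whole cloud.

\medskip
\emph{Data of a finite order.} Suppose now only that $W,R_2,\dots,R_n$ are
chaotic, with $n=2m+1\geq3$ and $r_H>0$. Then $w=z$ and $\ell=r_H$. In terms of
the Laguerre polynomials put
$$\Theta(x)=\frac1{m+1}\sum_{j=0}^mL_j(x)\ ,\qquad\Theta(0)=1\ ,\qquad
\int_0^\infty\Theta^2e^{-x}dx=\frac1{m+1}\ .$$
The function $H(x)=[1-\Theta(x)^2]/x$ is a polynomial of degree $2m-1$, and
$H(x)\leq1/x$ for $x>0$. By (\ref{basic}),
$$2(1-|\gamma|)\geq\tfrac14\langle\Delta^2H(S)\rangle\ .$$
The right-hand side contains only ratios of order at most $n$, so it may be
evaluated on the reference source. There $S\to|z|^2$ and
$\Delta/h\to2r_H|z|\,{\rm Re}(e^{-i\theta}\eta)$ in every $L^p$ with $p<\infty$,
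and $|z|^2$ is exponentially distributed. Consequently
\begin{equation}\label{low}
r^2\geq\frac{r_H^2}2\int_0^\infty(1-\Theta^2)\,e^{-x}dx=\frac{m}{2(m+1)}\,r_H^2\ .
\end{equation}

We show that the constant cannot be raised, even if the functions
$R_2,\dots,R_n$ are known at all momenta. Put $\zeta=(\zeta_1,\zeta_2)=(z(k),\eta)$
and decompose
$$z(p)=c_1(p)\zeta_1+c_2(p)\zeta_2+z_\perp(p)\ ,$$
with $z_\perp$ independent of $\zeta$. Let $\mathcal P_0=1,\mathcal P_1,\dots,
\mathcal P_L$ be a basis of the real polynomials of degree at most $n$ in $\zeta$
and at most $n$ in $\zeta^*$. Replace the Gaussian law $\nu_G$ of $\zeta$ by a law
$\nu$ which has a density and the same averages of all $\mathcal P_j$. Keep
$z_\perp$ independent, and call the resulting field $z_\nu$. The source
$J=\sqrt W|z_\nu|$ has exactly the prescribed $W,R_2,\dots,R_n$. The argument
leading to (\ref{env}) gives its size at $k$:
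$$r^2=r_H^2\,C(\nu)\ ,\qquad
C(\nu)=\int\frac{({\rm Re}\,\zeta_1^*\zeta_2)^2}{|\zeta_1|^2}\,d\nu\ .$$

To choose $\nu$, take the Gauss--Radau rule for the weight $e^{-x}$ [15]. It is a
probability law $\mu$, carried by $0$ and the $m$ positive zeros of
$\Theta=L_m^{(1)}/(m+1)$, whose moments equal $j!$ for $j\leq2m$. Applying it to
$\Theta^2$ gives $\mu(\{0\})=1/(m+1)$. Applying it to $x\Theta^2$ gives zero, while
the exact integral is positive. So its moment of order $n$ is $n!-d$ with $d>0$.

For small $\varepsilon>0$ define a law $\nu_\varepsilon$ as follows. The variable
$\zeta_2$ is standard Gaussian. Independently, take $x=1/\varepsilon$ with
probability $d\,\varepsilon^n$, and otherwise draw $x$ from $\mu$. If $x>0$, let
$\zeta_1$ have modulus $\sqrt x$ and an independent uniform phase. If $x=0$, let
$\zeta_1=i\varepsilon\zeta_2$.

As $\varepsilon\to0$, the rare value $1/\varepsilon$ restores the missing amount
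$d$ in $\langle|\zeta_1|^{2n}\rangle$ and drops out of the lower moments. The event
$x=0$ contributes nothing to $C$, while each $x>0$ contributes $1/2$. Therefore
$$\delta_j\equiv\int\mathcal P_j\,d(\nu_\varepsilon-\nu_G)\to0\ ,\qquad
C(\nu_\varepsilon)\to\frac m{2(m+1)}\ .$$
After convolution with a sufficiently narrow Gaussian, $\nu_\varepsilon$ has a
density and the same limits.

The errors $\delta_j$ can be removed exactly. The $\mathcal P_j$ are linearly
independent on the unit ball. So there are bounded real functions $\omega_i$,
supported in this ball, with $\int\omega_i\mathcal P_j\,d^4\zeta=\delta_{ij}$ for
$0\leq i,j\leq L$. For fixed $0<\tau<1$ and small $\varepsilon$, the measure
$$\nu=(1-\tau)\nu_\varepsilon+\Big[\tau\nu_G-(1-\tau)\sum_{j=1}^L\delta_j\,
\omega_j\,d^4\zeta\Big]$$
is positive, because the Gaussian density is bounded below on the ball. It has the
required averages. Letting $\varepsilon\to0$ and then $\tau\to0$ gives
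$C(\nu)\to m/(2m+2)$.

Together with (\ref{low}), this proves the second result. \emph{Fix $k$, $e$ and an
odd $n\geq3$. For chaotic data of any shape, the infimum over all sources of class
C with the given $W,R_2,\dots,R_n$ is}
\begin{equation}\label{odd}
\inf r^2(k,e)=\frac{n-1}{2(n+1)}\;r_H^2(k,e)\ .
\end{equation}
Three-particle data thus guarantee $r\geq r_H/2$, and five-particle data
$r\geq r_H/\sqrt3$.

\medskip
\emph{The two-particle ratio alone.} For the profile (\ref{gauss}) with constant
$\alpha$, the three-particle information is indispensable. First let $\alpha=0$.
Take $c>4$ and Poisson points $y_i\in\mathbb R^4$ of density $16/(\pi c)^2$, and put
$$I(k)=1-\frac4c+c\sum_ie^{-2|y(k)-y_i|^2}\ ,\qquad J=\sqrt{WI}\ .$$
The Poisson formulas for the mean and covariance give $\langle I\rangle=1$ and
$D=e^{-q^2}$ for every $c$. By the triangle inequality for square-summable
sequences,
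\begin{align*}
2(1-\gamma)=\big\langle(\sqrt{I'}-\sqrt I)^2\big\rangle
&\leq c\,\Big\langle\sum_i\big(e^{-|y(k')-y_i|^2}-e^{-|y(k)-y_i|^2}\big)^2\Big\rangle\\
&=\frac8c\,\big(1-e^{-q^2/2}\big)\ .
\end{align*}
Thus $r^2\leq4r_H^2/c$ at all momenta, and $c$ may be arbitrarily large. For
constant $\alpha>0$, the function $D$ is a sum of $e^{-q^2}$ and $e^{-q^2/2}$ with
positive weights of total less than one. One then adds two independent Poisson
sums, built on $y$ and $y/\sqrt2$, with the densities multiplied by these weights.
In the absence of a statistical hypothesis, this TRDD-function by itself implies no
positive lower bound on $r$.

\section{TRDD and the least size. The operator force.}

Let $X$ be the list of momenta in an event, and write
$\int dX=\sum_N\frac1{N!}\int d^{3N}k$. A purified state has amplitudes $\Psi(X)$
with values in an auxiliary Hilbert space, and $(b(k)\Psi)(X)=\Psi(k,X)$. Everything
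that momentum counting can reveal is contained in $P(X)=\|\Psi(X)\|^2$. For thermal
data, $P$ is fixed by $W$ and the $R_n$, since the multiplicity has a finite
exponential moment.

Given a particle at $k$, the remaining particles have the probability density
$$P_k(X)=P(k,X)/W(k)\ ,$$
known as the reduced Palm distribution [14]. We use the version which is continuous
in $k$ in $L^1$; it exists because $G$ is continuous. The Cauchy--Schwarz inequality
in the auxiliary space gives
\begin{equation}\label{B}
|\gamma(k,k')|\leq B(k,k')\equiv\int dX\,\sqrt{P_k(X)P_{k'}(X)}\ .
\end{equation}
For bosons the state $\Psi=\sqrt P$ has the same data and attains equality for all
$k,k'$. For fermions fix $k$ and take the antisymmetric amplitude
$$\Psi(p_1,\dots,p_N)=\sqrt{P(p_1,\dots,p_N)}\;\prod_{i<j}{\rm sgn}\big(|p_j-k|-|p_i-k|\big)\ .$$
Its $\gamma(k,k')$ is the integral in (\ref{B}) with an extra factor $-1$ for each
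momentum of $X$ in the ball $|p-k|<|h|$. Since $R_2$ is locally bounded, this ball
is occupied with probability $O(|h|^3)$ under both $P_k$ and $P_{k'}$. Hence
$\gamma=B+O(|h|^3)$.

It follows that, \emph{for both statistics, the least size in class O compatible
with $P$ is}
\begin{equation}\label{rO}
r_O^2(k,e)=\liminf_{h\to0}\frac{2(1-B)}{h^2}\ .
\end{equation}
For a regular family $P_k$ this equals $\frac14\int dX\,(\partial P_k)^2/P_k$, one
quarter of the Fisher information which the rest of the event carries about the
momentum of one particle. For bosons a single state attains (\ref{rO}) everywhere.
For fermions it is attained at any one prescribed momentum.

To make (\ref{rO}) usable, take a real function $U(X)$ and a constant $c$, and
denote the average with $P_k$ by ${\sf E}_k$. Factorizing $P_{k'}-P_k$ as a
difference of squares, we get
\begin{equation}\label{CR}
|{\sf E}_{k'}U-{\sf E}_kU|\leq\sqrt{2(1-B)}\,
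\Big[\sqrt{{\sf E}_k(U-c)^2}+\sqrt{{\sf E}_{k'}(U-c)^2}\Big]\ ,
\end{equation}
a form of the Cram\'er--Rao inequality. Choose $U=\sum_{p\in X}u(p)$, with $u$
bounded and of compact support. Its mean and variance are
\begin{align*}
M(k)&=\int d^3p\;u(p)W(p)R_2(k,p)\ ,\\
V(k)&=\int d^3p\;u(p)^2W(p)R_2(k,p)-M(k)^2\\
&\quad+\int d^3p\,d^3p'\,u(p)u(p')W(p)W(p')R_3(k,p,p')\ .
\end{align*}
Put $c=M(k)$ and let $h\to0$. If $\partial M$ exists and $V>0$, then \emph{every Bose
or Fermi state obeys}
\begin{equation}\label{MV}
r^2\geq r_O^2\geq\frac{(\partial M)^2}{4V}\ .
\end{equation}
Only the spectrum and the two- and three-particle ratios enter here.

\medskip
\emph{Chaotic data: lower bounds.} Let $\Gamma$ be the one-particle density operator
of the reference source, with kernel $\sqrt{W(p)W(p')}\,g(p',p)$. Its largest
eigenvalue $f$ is the largest mode occupation number; for fermions $f\leq1$. The
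eigenfunction expansion of $\Gamma$ gives unit vectors $\varphi_k$ such that
$$(\sqrt\Gamma\psi)(k)=\sqrt{W(k)}\,(\varphi_k,\psi)\ ,\qquad
|(\varphi_k,\varphi_{k'})|=|g(k,k')|\ .$$
Introduce the quantity
\begin{equation}\label{Lam}
\Lambda(k,e)=\frac14\int d^3p\;W(p)\,\frac{[\partial D(k,p)]^2}{1+D(k,p)}\ ,
\end{equation}
which involves only the spectrum and the TRDD-function. Where $1+D=0$ one also has
$\partial D=0$, and the integrand is taken as zero.

For bosons $J_0=\sqrt\Gamma\zeta$, where $\zeta$ is now complex white noise. Under
$P_k$ the particles are Poisson distributed with density $|J_0|^2$, and the law of
$\zeta$ carries the weight $|(\varphi_k,\zeta)|^2$. Put $A=\sqrt\Gamma u\sqrt\Gamma$.
With this weight, $\int u|J_0|^2=(\zeta,A\zeta)$ has the generating function
$$\frac{(\varphi_k,(1-sA)^{-1}\varphi_k)}{\det(1-sA)}\ .$$
Its variance is therefore
${\rm Tr}A^2+2(\varphi_k,A^2\varphi_k)-(\varphi_k,A\varphi_k)^2$. Since
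$A^2\leq f\sqrt\Gamma u^2\sqrt\Gamma$, this is at most $f\int u^2W(1+2D)$. We add the
Poisson variance and use $1+2D\leq\frac32(1+D)$ to obtain
$$V\leq\big(1+\tfrac32f\big)\int d^3p\;u^2W(1+D)\ .$$

For fermions, the Schur complement formula for $R_{n+1}$ shows that $P_k$ is
determinantal, with the operator
\begin{equation}\label{Kk}
\Gamma_k=\sqrt\Gamma\,\big(1-|\varphi_k\rangle\langle\varphi_k|\big)\sqrt\Gamma\ .
\end{equation}
Hence $V={\rm Tr}(u^2\Gamma_k)-{\rm Tr}(u\Gamma_ku\Gamma_k)\leq\int u^2W(1+D)$.

In both cases $\partial M=\int uW\,\partial D$. Let $u$ in (\ref{MV}) run through
truncations of $\partial D/(1+D)$. This gives $r_O^2\geq\Lambda/(1+3f/2)$ for bosons
and $r_O^2\geq\Lambda$ for fermions.

\medskip
\emph{Chaotic data: upper bounds.} Write $|g(k,k')|=\cos\vartheta$, so that
$\vartheta^2/h^2\to r_H^2$. If $\vartheta=0$, then $P_k=P_{k'}$ and $B=1$. Otherwise
let $E$ be the plane spanned by $\varphi_k$ and $\varphi_{k'}$. The restriction $T$ of
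$\sqrt{\Gamma/f}$ to $E$ is a contraction.

For bosons split $\zeta=\zeta_E+\zeta_\perp$, and form the two-mode mixture of
coherent states
$$\rho_k=\Big\langle\,|(\varphi_k,\zeta_E)|^2\;|\sqrt f\zeta_E\rangle\langle\sqrt f\zeta_E|\,\Big\rangle\ ,$$
and likewise $\rho_{k'}$. Apply the linear loss channel
$|\beta\rangle\to|T\beta\rangle$, displace by the independent field
$\sqrt\Gamma\zeta_\perp$, and count the momenta. This single operation turns $\rho_k$
into $P_k$ and $\rho_{k'}$ into $P_{k'}$. The fidelity
$\mathcal F(\rho,\rho')={\rm Tr}|\sqrt\rho\sqrt{\rho'}|$ does not decrease under
quantum channels or measurements [13]. Thus $B\geq\mathcal F(\rho_k,\rho_{k'})$.

Let $j$ count the quanta in the mode $\varphi_k$, and $l$ those in the orthogonal mode
of $E$. In this basis $\rho_k$ is diagonal, with eigenvalues
$$p_{jl}=(1-x)^3(j+1)\,x^{j+l}\ ,\qquad x=\frac f{1+f}\ .$$
The state $\rho_{k'}$ is obtained by rotating the two modes through the angle
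$\vartheta$. The generator connects $(j,l)$ with $(j-1,l+1)$, and the squared matrix
element is $j(l+1)$. Each block with fixed $N=j+l$ is a finite invertible matrix. For
such matrices one has, to second order [13],
$$2\,[1-\mathcal F(\rho,\rho+d\rho)]=\frac12\sum_{a,b}\frac{|d\rho_{ab}|^2}{p_a+p_b}\ .$$
In a normalized block the generator has norm $N$. The inequality
$\mathcal F(\rho,\mathcal U\rho\,\mathcal U^+)\geq|{\rm Tr}\,\rho\,\mathcal U|$, valid
for unitary $\mathcal U$, then gives $2(1-\mathcal F)\leq N^2\vartheta^2$. So the blocks
may be summed by dominated convergence:
\begin{align*}
\lim_{\vartheta\to0}\frac{2(1-\mathcal F)}{\vartheta^2}
&=\sum_{j\geq1,\;l\geq0}\frac{(p_{jl}-p_{j-1,l+1})^2}{p_{jl}+p_{j-1,l+1}}\,j(l+1)\\
&=(1-x)\sum_{j\geq1}\frac{j\,x^j}{2j+1}\equiv\kappa(f)\ .
\end{align*}
The series shows that $\kappa\leq f/3$ and $\kappa<1/2$. Summing it, we obtain
\emph{for chaotic Bose data of any shape}
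\begin{equation}\label{bose}
\frac{\Lambda}{1+\frac32f}\leq r_O^2\leq\kappa(f)\,r_H^2\ ,\qquad
\kappa(f)=\frac12\left[1-\frac{{\rm arsinh}\sqrt f}{\sqrt{f(1+f)}}\right].
\end{equation}

For fermions let $\Pi$ project on the orthogonal complement of $E$, and put
$\Gamma_\perp=\sqrt\Gamma\,\Pi\sqrt\Gamma$. Let $\psi_k\in E$ be a unit vector
orthogonal to $\varphi_k$, and define $\psi_{k'}$ in the same way. Then
$|(\psi_k,\psi_{k'})|=\cos\vartheta$, and (\ref{Kk}) becomes
$$\Gamma_k=\Gamma_\perp+f\,|T\psi_k\rangle\langle T\psi_k|\ .$$
For every unit $\psi\in E$ we have
$0\leq\Gamma_\perp+|T\psi\rangle\langle T\psi|\leq\Gamma/f\leq1$. A trace-class
operator between $0$ and $1$ defines a determinantal distribution [14]. Denote this
one by $Q_\psi$, and the one defined by $\Gamma_\perp$ by $Q_\perp$.

A determinant is affine in a rank-one addition. The exclusive densities are linear in
the inclusive ones, through the inclusion--exclusion series, which converges
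absolutely in $L^1$ for a trace-class operator. Therefore
$$P_k=(1-f)\,Q_\perp+f\,Q_{\psi_k}\ ,\qquad Q_\psi(X)=(\psi,\mathcal M(X)\psi)\ ,$$
with a Hermitian $2\times2$ matrix $\mathcal M$. Each $Q_\psi$ is a probability
density, so $\mathcal M\geq0$ almost everywhere and $\int\mathcal M\,dX=1$. In
particular $\sqrt{Q_\psi Q_{\psi'}}\geq|(\psi,\mathcal M\psi')|$. The concavity of the
geometric mean now gives $B\geq1-f+f\cos\vartheta$. Hence \emph{for chaotic Fermi data
of any shape}
\begin{equation}\label{fermi}
\Lambda\leq r_O^2\leq f\,r_H^2\ .
\end{equation}

\medskip
\emph{Sharpness.} Take $g(p,p')=\cos[r_H\,e\cdot(p-p')]$. Let $W$ concentrate, with
weight $f$ each, at two momenta where $r_H\,e\cdot(p-k)=\pm\pi/4$. Both nonzero
eigenvalues of $\Gamma$ tend to $f$. At these momenta $|D|=1/2$ and $|\partial D|=r_H$.
Thus $\Lambda\to fr_H^2$ for fermions and $\Lambda\to fr_H^2/3$ for bosons. The two
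sides of (\ref{fermi}) meet for every $f$, and those of (\ref{bose}) meet to first
order in $f$.

The upper bound in (\ref{bose}) is also exact at high density, for every shape. Replace
$W$ by $sW$ at fixed $g$ and let $s\to\infty$. Put $I=|z(k)|^2$ and $Y=\partial|z|^2$.
For bounded $U$ we have ${\sf E}_kU=\langle IU\rangle$, the average being over $z$ and
the Poisson counts. Formula (\ref{CR}) with $c=0$ gives
$$r_O^2\geq\frac{\langle YU\rangle^2}{4\langle IU^2\rangle}\ .$$
The count in a fixed momentum cell, divided by its mean, converges in probability to
the $W$-weighted cell average of $|z|^2$. Take cells around $k$ and $k+he$, and shrink
the cells and $h$ sufficiently slowly as $s\to\infty$. This yields functions
$\hat I(X),\hat Y(X)$ which converge in probability to $I,Y$. Choose
$U=\Upsilon(\hat I,\hat Y)$ with $\Upsilon$ bounded and continuous, pass to the limit,
and then let $\Upsilon$ approximate $Y/I$. We get
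$$\liminf_{s\to\infty}r_O^2\geq\tfrac14\langle Y^2/I\rangle=\tfrac12r_H^2\ .$$
Since $\kappa<1/2$, it follows that $r_O\to r_H/\sqrt2$. The c-number result is
recovered.

Finally, consider the profile (\ref{gauss}) with $r_0=0$, in the limit of a spectrum
which is maximal at $k$ and flat over the correlation peak. Then
$f=(2\pi)^{3/2}W(k)/(r_zr_t^2)$. Expanding the denominator in (\ref{Lam}) gives
$$\Lambda=2^{-5/2}f\,r_H^2\sum_{j\geq2}\frac{(\mp1)^j}{j^{5/2}}\ ,$$
with the upper sign for bosons. Expressing the sums through the Riemann zeta value at
$5/2$, which is $1.3414\ldots$, we find
$$\frac{0.023\,f}{1+\frac32f}\leq\frac{r_O^2}{r_H^2}\leq\kappa(f)\quad({\rm Bose})\ ,\qquad
0.060\,f\leq\frac{r_O^2}{r_H^2}\leq f\quad({\rm Fermi})\ .$$
For this standard profile, the size guaranteed by quantum mechanics alone is of the
order $r_H\sqrt{\min(f,1)}$ at every density.

\section{Conclusion}

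1. The formal size bounds of [4] have been replaced by bounds which need neither a
Gaussian profile nor Gaussian statistics. Formulas (\ref{three}) for a c-number force
and (\ref{MV}) for any quantum state apply directly to measured two- and three-particle
ratios.\\
2. For a c-number force and thermal data of all orders, the least size is (\ref{rC}).
It equals $r_H/\sqrt2$ for chaotic data, and one source attains it at all momenta.\\
3. For chaotic data up to an odd order $n$, the exact answer is (\ref{odd}). For even
$n\geq4$ we know only that it lies between the values for the neighbouring odd orders.
The Gaussian TRDD-function alone gives no bound.\\
4. For an operator force the least size is (\ref{rO}), and for chaotic data it obeys
(\ref{bose}) and (\ref{fermi}). For instance, if $f\leq0.3$, some Bose state with
$r\leq r_H/\sqrt{10}$ everywhere reproduces all momentum distributions exactly.\\
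5. Optimality in (\ref{odd}) and in the Fermi case has been shown at one momentum at a
time. The extremal sources serve to prove optimality and are not proposed as models of
the fire-ball. They show that the equality $r=r_H$, valid in the class considered in
[9], requires dynamical information which momentum correlations cannot supply.

\begin{thebibliography}{99}
\bibitem{1} M. Gyulassy, S.K. Kauffmann and L.W. Wilson, Phys. Rev. C20 (1979) 2267.
\bibitem{2} U.A. Wiedemann and U. Heinz, Phys. Rep. 319 (1999) 145, nucl-th/9901094.
\bibitem{3} R.M. Weiner, Phys. Rep. 327 (2000) 249, hep-ph/9904389.
\bibitem{4} G.A. Kozlov, \emph{Thermal ratio of the disorder deviation and the
space-time deconfined phase size}, arXiv preprint (January 2001).
\bibitem{5} U. Heinz and Q.H. Zhang, Phys. Rev. C56 (1997) 426, nucl-th/9701023.
\bibitem{6} P. Heinzel and R. Sondenheimer, arXiv:2510.09083.
\bibitem{7} D.A. Brown and P. Danielewicz, Phys. Lett. B398 (1997) 252;
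A.-S. Xiong et al., arXiv:2612.03280.
\bibitem{8} A. Bialas and K. Zalewski, Phys. Rev. D72 (2005) 036009, hep-ph/0501017.
\bibitem{9} K. Zalewski, \emph{Use of cumulants to quantify uncertainties in the HBT
measurements of the homogeneity regions}, arXiv:0802.2025.
\bibitem{10} O.V. Utyuzh et al., hep-ph/0205087 and hep-ph/0210075.
\bibitem{11} S.O. Rice, Bell Syst. Tech. J. 24 (1945) 46; 27 (1948) 109.
\bibitem{12} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A16 (1977) 1782;
N. Rougerie, arXiv:1912.03150.
\bibitem{13} M. H\"ubner, Phys. Lett. A163 (1992) 239; S.L. Braunstein and C.M. Caves,
Phys. Rev. Lett. 72 (1994) 3439; M.A. Nielsen and I.L. Chuang, \emph{Quantum Computation
and Quantum Information} (Cambridge, 2000), Ch. 9.
\bibitem{14} O. Macchi, Adv. Appl. Prob. 7 (1975) 83; A. Soshnikov, Russ. Math. Surv. 55
(2000) 923; T. Shirai and Y. Takahashi, J. Funct. Anal. 205 (2003) 414.
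\bibitem{15} W. Gautschi, \emph{Orthogonal Polynomials: Computation and Approximation}
(Oxford, 2004).
\end{thebibliography}

\end{document}
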